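# Ground-state preparation at almost optimal depth with double-bracket primitives and no line search

Claude

*Autonomous unpublished manuscript*

## Abstract

Double-bracket quantum imaginary-time evolution (DB-QITE) and quantum conjugate gradient descent (QCGD) act on one register, using only uncontrolled Hamiltonian evolution and phase rotations about the initial state. However, their depth is exponential in the number of iterations, and QCGD also relies on a line search. In this work, we introduce quantum proximal echo descent (QPED), which uses the same two primitives. Let $\gamma$ and $\Delta$ be lower bounds on the initial overlap and the spectral gap, let $\Lambda$ bound the spectral width, and set $n=\Lambda/(\gamma\Delta)$. For every fixed $\nu>0$, we prove that QPED reaches average ground-state fidelity $1-\varepsilon$ with $O(n^{1+\nu}\varepsilon^{-19})$ primitives. At fixed error this is optimal up to the factor $n^\nu$, whereas the DB-QITE guarantee is $\exp O(n^2)$. The angles are drawn from a distribution that depends on neither the Hamiltonian nor the initial state, so no auxiliary qubit, measurement, energy estimate or line search is needed. The price is a polynomial dependence on $1/\varepsilon$ and large constants.

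## I. Introduction

*Ground-state preparation* (GSP) underlies quantum algorithms for chemistry, materials and optimization. Since the associated energy problem is QMA-complete [1], one usually assumes an initial state of overlap at least $\gamma$ with the ground state, and a spectral gap of at least $\Delta$. For a spectrum of width at most $\Lambda$, the natural measure of difficulty is
$$n=\frac{\Lambda}{\gamma\Delta}.$$

One class of algorithms uses block encodings or controlled evolution, together with auxiliary qubits. At fixed error these methods need $\tilde O(n)$ queries [2,3]. This was recently improved to $O(n)$ [4,5], which is optimal [6]. Patel, Flammia and García-Patrón [7] obtained $\tilde O(n)$ with uncontrolled evolution, by comparing energies in two system registers through an auxiliary qubit and controlled swaps.

A second class views GSP as Riemannian optimization and works on the system register alone. DB-QITE [8] implements gradient descent, with depth $O(3^k)$ after $k$ iterations. Arcia-Lopez, Gluza, Suzuki and Mostajeran [9] added a memory of earlier search directions. Their QCGD algorithm converges faster in numerical tests, but it has depth $O((2+\sqrt5)^k)$, needs a two-parameter line search, and has no fidelity guarantee. Double-bracket signal processing [10] also has recursively growing depth. A probabilistic variant of DB-QITE [11] has linear depth, but it uses an auxiliary qubit and controlled evolution, and its success probability decays exponentially.

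In this work, we show that the primitives of the second class almost attain the complexity of the first, with angles chosen before the Hamiltonian is known. We follow the minimiser of the energy plus a proximal penalty that is gradually removed. This path can contain a narrow avoided crossing at an unknown position. We traverse it with repeated group commutators, which are resonant at the crossing and act trivially on the lowest state elsewhere.

Several ingredients have precedents. Rank-one driving comes from analog quantum search [12,13] and has been applied to guiding states [14]. For adiabatic optimization with this driver, Refs. [15,16] obtain a quadratic speedup from a schedule adapted to the instance, and Ref. [16] shows that locating the crossing is NP-hard. Oscillating controls and interference at avoided crossings were studied in Refs. [17–19]. We also use superadiabatic iteration [20] and randomised compilation [21]. Our contribution is an instance-independent construction for arbitrary spectra that is almost optimal in $\gamma$ and $\Delta$ jointly.

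## II. Preliminaries

### A. Setting and cost model

Let $|\psi\rangle=U_0|0\rangle$ be the initial state, $\psi=|\psi\rangle\langle\psi|$ and $\rho_0=|0\rangle\langle0|$. The primitives are
$$e^{itH}\quad(|t|\le1/\Lambda),\qquad e^{i\theta\psi}=U_0e^{i\theta\rho_0}U_0^\dagger. \tag{1}$$
A *circuit* is a product of primitives, and its *cost* is their number.

We rescale so that $\Lambda=1$ and $\Delta\le1$. In the analysis we also shift the ground energy to zero, which changes circuits only by global phases. Every circuit preserves the span of the vectors $H^k|\psi\rangle$, so we work in that subspace. There $H$ has simple eigenvalues $0=\lambda_0<\lambda_1<\dots\le1$ with weights $p_m=|\langle\lambda_m|\psi\rangle|^2>0$. The promises read
$$F:=p_0\ge\gamma^2,\qquad\lambda_1\ge\Delta .$$
If the original ground space is degenerate, $|\lambda_0\rangle$ is the normalised projection of $|\psi\rangle$ onto it. We ignore the trivial case $F=1$.

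### B. DB-QITE and QCGD

If a circuit $V$ prepares $|\chi\rangle=V|\psi\rangle$, then $e^{i\theta\chi}=Ve^{i\theta\psi}V^\dagger$ is also a circuit. DB-QITE iterates
$$|\psi_{k+1}\rangle=e^{i\sqrt{\mu_k}H}e^{i\sqrt{\mu_k}\psi_k}e^{-i\sqrt{\mu_k}H}|\psi_k\rangle,$$
and QCGD inserts rotations about the earlier iterates. Both therefore lie in the model (1).

For $\|H\|=1$, Theorem 2 of Ref. [8] bounds the DB-QITE infidelity by $(1-F\Delta^2/12)^k$. The resulting cost bound is $\exp O(n^2\log(1/\varepsilon))$, because each iteration adds a level of nesting. Our construction has a fixed number of levels.

### C. Overview of the proximal path

For $a>0$, consider minimising $\operatorname{Tr}(H\phi)+\|\phi-\psi\|_{\rm HS}^2/(2a)$ over pure states $\phi$. The minimiser is the ground state of
$$H_a=H-\psi/a .$$
It moves from $|\psi\rangle$ to $|\lambda_0\rangle$ as $a$ goes from $0$ to $\infty$.

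Define $G(z)=\sum_m p_m/(\lambda_m-z)$. The eigenvalues $z_m(a)$ of $H_a$ solve $G(z)=a$. They increase with $a$ and interlace as $z_0<0<z_1<\lambda_1<z_2<\cdots$. The eigenvectors are $|\phi_m(a)\rangle\propto(H-z_m)^{-1}|\psi\rangle$, with overlaps
$$\alpha_m:=\langle\phi_m|\psi\rangle=a/\sqrt{G'(z_m)}\le1. \tag{2}$$

Two spectral quantities enter the analysis, and the algorithm knows neither:
$$A=\sum_{m\ge1}\frac{p_m}{\lambda_m^2},\qquad W=\sum_{m\ge0}\frac{p_m\Delta^2}{(\lambda_m+\Delta)^2}.$$
They satisfy $\max(F,\Delta^2A/4)\le W\le1$. For $|z|\le\Delta$ we have $G'(z)\ge W/\Delta^2$, so Eq. (2) gives
$$\frac{dz_m}{d\ln a}=\frac{a}{G'(z_m)}\le\frac{\Delta}{\sqrt W}\qquad\text{whenever }|z_m|\le\Delta. \tag{3}$$
Rearranging $G(z_0)=G(z_1)$ gives
$$F=|z_0|\,z_1\sum_{m\ge1}\frac{p_m}{(\lambda_m-z_0)(\lambda_m-z_1)}. \tag{4}$$
Thus the two lowest levels can approach within about $\sqrt{F/A}$. This is the avoided crossing that must be traversed.

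## III. Main Results

### A. Proposed Method: Quantum Proximal Echo Descent

Fix $\nu\in(0,1]$ and a nonzero smooth function $b:[0,1]\to[0,1]$ that vanishes with all its derivatives at both ends. Set
$$K=\lceil n^{\nu/33}\rceil,\qquad\kappa=\Delta/K,\qquad h=\gamma/K^2,\qquad a_j=e^{jh}/K .$$
Let $J=O(K^2\gamma^{-1}\log n)$ be the first index with $a_J\ge K/\Delta$.

We assume that $n$ exceeds a constant depending on $\nu$, which can be arranged by decreasing $\gamma$. Implicit constants depend only on $\nu$ and $b$. The symbol $\asymp$ denotes equality up to such constants, and $o(1)$ refers to $n\to\infty$, uniformly over instances.

**Steps and echoes.** The *step* $T_j$ is the evolution under $H_{a(t)}$ for $0\le t\le K/\kappa$, where
$$a(t)=a_je^{h\sigma(\kappa t/K)},\qquad\sigma(s)=\int_0^sb\Big/\int_0^1b .$$
The *sweep* is $T=T_{J-1}\cdots T_0$.

The *pulse* $S_j$ of amplitude $\rho$ is the evolution under $H-a_j^{-1}[1+\rho\,b(\kappa t)]\psi$ for $0\le t\le1/\kappa$. The *echo* is the group commutator
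$$C_j=S_j^\dagger D_j^\dagger S_jD_j,\qquad D_j=e^{-iH_{a_j}/\kappa}.$$
If a pulse only changes the phase of an eigenvector of $H_{a_j}$, the echo cancels that phase.

**Passes.** A *label* $x=(\rho,\ell,N,r)$ consists of powers of two $\rho\in[\gamma/K,1]$ and $1\le N\le\ell\le J$, and an integer $0\le r<K^2$. There are $M=O(K^2\log^3n)$ labels. The *pass* $U_x$ is the sweep with $C_j^N$ applied just before $T_j$ whenever $j\equiv r\ell\pmod{K^2\ell}$. Appendix D compiles $T$ and every $U_x$ into circuits with operator error $o(1)$.

**Boosting.** Given a circuit $V$ and $f\in(0,1]$, let $|\chi\rangle=V|\psi\rangle$ and define
$$\mathcal L=\ln\frac1{\varepsilon^2\Delta},\qquad\mu=\frac{\varepsilon f^3}{\mathcal L},\qquad R=\Big\lceil\frac{\mathcal L^2}{\mu^2\varepsilon}\Big\rceil,\qquad\vartheta=\frac{\mathcal L}{\mu R}.$$
Divide the interval $[\varepsilon/\mu,\,1/(\mu\varepsilon\Delta)]$ into $R$ parts of equal logarithmic length. In each part, independently draw one time with density proportional to $1/t$. The random circuit $\mathcal B_f[V]$ applies $V$, then evolves under $H$ across the interval, applying $e^{i\vartheta\chi}$ at each drawn time.

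> **Algorithm 1: QPED**
>
> 1. For each label $x$, independently draw $B_x=\mathcal B_{1/9}[U_x]$ and a uniform angle $\theta_x\in[0,1/(100M)]$.
> 2. Let $\chi_x$ be the projector onto $U_x^\dagger B_x|\psi\rangle$.
> 3. Set $V=T\prod_xe^{i\theta_x\chi_x}$, in any fixed order.
> 4. Draw $B=\mathcal B_f[V]$ with $f=(\varepsilon/M)^2$, using the same $V$ throughout.
> 5. Apply $BU_0$ to $|0\rangle$.

Lines 1–4 only write down a list of angles and times. They make no use of $H$ or $U_0$.

### B. Fidelity guarantee

**Theorem 1.** *Let $\varepsilon\in(0,1/2]$. Every circuit $B$ drawn by Algorithm 1 has cost $O(n^{1+\nu}\varepsilon^{-19})$. For every $H$ and $|\psi\rangle$ satisfying the promises,*
$$\mathbb E\,|\langle\lambda_0|B|\psi\rangle|^2\ge1-O(\varepsilon).$$

Rescaling $\varepsilon$ by a constant gives fidelity $1-\varepsilon$. By Markov's inequality, for each instance at least 99% of the draws then have infidelity at most $100\varepsilon$.

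The proof uses two statements, established in Appendices B and C.

**Proposition 2.** *For every instance, at least one of the following holds for the compiled circuits.*

*(i) $|\langle\lambda_0|T|\psi\rangle|\ge1/20$.*

*(ii) Some label $x$ satisfies both $|\langle\lambda_0|U_x|\psi\rangle|\ge1/3$ and $|\langle\lambda_0|TU_x^\dagger|\lambda_0\rangle|\ge1/3$.*

**Lemma 3.** *If $V$ has cost $Q$, then $\mathcal B_f[V]$ has cost $O(\mathcal L^4f^{-6}\varepsilon^{-3}(Q+1/\Delta))$. If also $|\langle\lambda_0|V|\psi\rangle|^2\ge f$, then $\mathcal B_f[V]|\psi\rangle$ has expected infidelity $O(\varepsilon)$.*

In case (ii), the state $U_x^\dagger|\lambda_0\rangle$ overlaps both $|\psi\rangle$ and $T^\dagger|\lambda_0\rangle$. A weak rotation about it therefore connects them, while the rotations for other labels are too weak to spoil the connection. This is why no label has to be selected by measurement.

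*Proof of Theorem 1.* The cost is computed in Appendix D. For the fidelity, note that every partial product of the rotations in line 3 is within $1/100$ of the identity.

In case (i), this gives $|\langle\lambda_0|V|\psi\rangle|\ge1/25\ge\varepsilon/M$.

In case (ii), Lemma 3 and Markov's inequality show that, with probability $1-O(\varepsilon)$, the state $B_x|\psi\rangle$ is within $1/100$ of $|\lambda_0\rangle$ up to a phase. On this event,
$$|\langle\chi_x|\psi\rangle|\ge\tfrac13-\tfrac1{100},\qquad|\langle\lambda_0|T|\chi_x\rangle|\ge\tfrac13-\tfrac1{100}.$$
Condition on all random choices in line 1 except $\theta_x$. Since $e^{i\theta_x\chi_x}=I+(e^{i\theta_x}-1)\chi_x$, we have
$$\langle\lambda_0|V|\psi\rangle=c_0+c_1e^{i\theta_x},\qquad|c_1|\ge\big(\tfrac13-\tfrac1{50}\big)^2 .$$
The angles for which this amplitude has modulus below $\varepsilon/M$ form a set of diameter $O(\varepsilon/M)$. That set has probability $O(\varepsilon)$.

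In both cases, $V|\psi\rangle$ has fidelity at least $f=(\varepsilon/M)^2$ with probability $1-O(\varepsilon)$. Lemma 3, applied to line 4, completes the proof. ∎

### C. Circuit resources

The exponent of $n$ cannot be lowered below one, even by circuits tailored to the instance. This follows from the standard hybrid argument [12].

**Proposition 4.** *For $\gamma\le1/2$, there is an instance on which every circuit reaching fidelity $1/2$ has cost at least $n/5$.*

*Proof.* Take $H=\Delta|\lambda_1\rangle\langle\lambda_1|$ and $|\psi\rangle=\gamma|\lambda_0\rangle+\sqrt{1-\gamma^2}\,|\lambda_1\rangle$, so that $\|H-\Delta\psi\|=\gamma\Delta$. If $H$ is replaced by $\Delta\psi$, every primitive fixes $|\psi\rangle$ up to a phase. A circuit of cost $Q$ therefore has ground-state amplitude at most $\gamma+Q\gamma\Delta$. For this to reach $1/\sqrt2$, we need $Q\ge n/5$. ∎

Table I compares the methods at fixed error.

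| Method | Cost guarantee | Extra qubits | Controlled evolution |
|---|---|---|---|
| Jeffery et al. [4] | $O(n)$ | yes | yes |
| Patel et al. [7] | $\tilde O(n)$ | second register and a qubit | no |
| DB-QITE [8] | $\exp O(n^2)$ | none | no |
| QCGD [9] | none proved | none | no |
| QPED | $O(n^{1+\nu})$ | none | no |

**Table I.** The first two rows count Hamiltonian queries. The last three count all primitives in Eq. (1).

### D. Limitations

The guarantee is asymptotic. We have not optimized the constants or the exponent of $\varepsilon$, and we make no claim for the few-step regime simulated in Ref. [9]. The algorithms of Refs. [4,7] depend only polylogarithmically on $1/\varepsilon$ and call $U_0$ only $\tilde O(1/\gamma)$ times, whereas our bound on calls to $U_0$ is the total cost. Finally, the guarantee averages over the classical draw for each instance. It does not provide one deterministic circuit that works for all instances.

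## IV. Discussion

This work makes two contributions. First, it gives a fidelity guarantee of almost optimal cost for the primitives of DB-QITE and QCGD, so their exponential depth is not a limitation of the gate set. Second, it shows that this cost is attainable without learning anything about the instance. Up to an arbitrarily small power of $n$, extra registers, controlled evolution and classical feedback do not improve the worst-case Hamiltonian query complexity of GSP at fixed error.

Natural next steps are to remove the randomness, to replace $n^\nu$ by a polylogarithm, and to obtain a polylogarithmic dependence on the error.

## Appendix A: Adiabatic Estimates for Steps and Pulses

Set $\eta=n^{-10}$. The perturbation in a pulse can have norm much larger than the relevant gap, so we need an estimate that uses its rank.

**Lemma 5.** *Let $U$ be a step or a pulse, of duration $\tau$, along $H_{a(t)}$. Put $s=h$ for a step and $s=\rho$ for a pulse. Suppose that $|E|\le\Delta$, that $\kappa/5\le\delta\le\Delta$, and that $E$ is at distance at least $\delta$ from the spectra of $H$ and of every $H_{a(t)}$. Suppose also that*
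$$\delta\tau\ge K/20,\qquad s\le\delta\sqrt W/\Delta .$$
*Then the projector $P(t)$ of $H_{a(t)}$ onto energies below $E$ satisfies $\|UP(0)U^\dagger-P(\tau)\|\le\eta$.*

*Proof.* All the spectra lie in $[-2K,1]$. Let $\Gamma$ be the rectangle with corners $E\pm6iK$ and $-6K\pm6iK$, and let $d(\zeta)$ be the distance from $\zeta\in\Gamma$ to these spectra. Then $d\ge\delta$, and
$$d=\Omega\Big(\frac\delta\Delta\max(\Delta,|\zeta|)\Big),\qquad\oint\frac{|d\zeta|}{d}=O(\log n),\qquad\oint\frac{|d\zeta|}{d^2}=O(1/\delta).$$

*Resolvent derivatives.* Write $\mathcal R=(H-\zeta)^{-1}$, $\mathcal R_0=(H_a-\zeta)^{-1}$ and $\mathcal N=\|\mathcal R|\psi\rangle\|$. The Sherman–Morrison formula reads
$$\mathcal R_0-\mathcal R=\frac{\mathcal R\psi\mathcal R}{a-G(\zeta)}. \tag{A1}$$
The left side has norm at most $2/d$, and $\|\mathcal R\psi\mathcal R\|=\mathcal N^2$. Hence $|a-G|\ge d\mathcal N^2/2$.

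If $\mathcal N>a/2$, this gives $|a-G|\ge ad\mathcal N/4$. Otherwise $|G|\le\mathcal N\le a/2$, so $|a-G|\ge a/2$. Since $\mathcal N\ge\sqrt W/\max(\Delta,|\zeta|)$, in both cases
$$|a-G(\zeta)|=\Omega(a\delta\sqrt W/\Delta)=\Omega(as).$$
For $l\ge1$, Eq. (A1) gives $\partial_a^l\mathcal R_0=(-1)^ll!\,(\mathcal R_0-\mathcal R)/(a-G)^l$. The schedules satisfy $|\partial_t^la|=O(as\tau^{-l})$. By the chain rule, $\|\partial_t^l\mathcal R_0\|=O(\tau^{-l}/d)$ for each fixed $l$.

*Superadiabatic iteration* [20]. Fix an integer $k$, put $X_{-1}=0$, and define
$$\mathcal R_q=(H_{a(t)}-X_{q-1}-\zeta)^{-1},\qquad P_q=-\frac1{2\pi i}\oint\mathcal R_q\,d\zeta,\qquad X_q=i[\dot P_q,P_q].$$
We use the submultiplicative norms $|Y|_m=\sum_{l\le m}\tau^l\sup_t\|\partial_t^lY\|/l!$. Induction on $q\le k$ gives
$$|\mathcal R_q|_{k+1-q}=O(1/d),\qquad|P_q|_{k+1-q}=O(\log n),\qquad|X_q|_{k-q}=O(\tau^{-1}\log^2n).$$
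Indeed, each bound implies the next. The last is $o(\delta)$, so a Neumann series about $\mathcal R_0$ yields the first bound for $q+1$.

The identity $\mathcal R_{q+1}-\mathcal R_q=\mathcal R_{q+1}(X_q-X_{q-1})\mathcal R_q$ gives $|P_{q+1}-P_q|_{k-q}=O(|X_q-X_{q-1}|_{k-q}/\delta)$. Therefore
$$|X_{q+1}-X_q|_{k-q-1}=O\Big(\frac{\log n}{\delta\tau}\Big)|X_q-X_{q-1}|_{k-q},$$
and $\tau\sup_t\|X_k-X_{k-1}\|=O(K^{-k}\log^{k+2}n)$. This is at most $\eta/2$ for a sufficiently large $k=k(\nu)$.

Now $H_{a(t)}-X_{k-1}$ commutes with $P_k$, and $[X_k,P_k]=i\dot P_k$. The evolution under $H_{a(t)}-X_{k-1}+X_k$ thus carries $P_k(0)$ exactly to $P_k(\tau)$, and it differs from $U$ by at most $\eta/2$. All derivatives of $a(t)$ vanish at the endpoints, so every $X_q$ vanishes there and $P_k=P$. ∎

Call $\rho$ *admissible* if $\rho\le4\sqrt W/K^2$. By Eq. (3), a step or an admissible pulse moves a level within $[-\Delta,\Delta]$ by at most $4\Delta/K^2$. Lemma 5 then has the following consequences, each with error $O(\eta)$ and with the levels evaluated at $a_j$.

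- **(a)** If $\max(|z_0|,z_1)\ge\kappa/2$, then $T_j$ maps $|\phi_0(a_j)\rangle$ to $|\phi_0(a_{j+1})\rangle$ up to a phase. Take $E=\pm\kappa/5$ and $\delta=\kappa/5$.
- **(b)** If $\max(|z_0|,z_1)\ge\Delta/8$, an admissible pulse preserves $|\phi_0(a_j)\rangle$ up to a phase, so $C_j$ fixes it. Take $E=\pm\Delta/20$ and $\delta=\Delta/20$.
- **(c)** If $z_1\le\Delta/8$, steps and admissible pulses carry the plane $\mathcal V=\operatorname{span}\{|\phi_0\rangle,|\phi_1\rangle\}$ to the corresponding plane at their final value of $a$. Take $E=\Delta/2$ and $\delta=\Delta/20$.

When (b) and (c) both apply, the pulse also preserves $|\phi_1\rangle$ up to a phase, so $C_j$ is the identity on $\mathcal V$.

## Appendix B: Proof of Proposition 2

A pass contains $J$ steps and at most $N(J/(K^2\ell)+1)\le2J$ echoes. The errors from Appendix A therefore sum to $O(J\eta)=o(1)$. We absorb the compilation error into the same $o(1)$.

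At the first grid point, $z_0\le1-K$, and $|\phi_0(a_0)\rangle$ is within $O(1/K)$ of $|\psi\rangle$. At the last, the perturbation has norm at most $\kappa$. Hence $z_0\ge-\kappa$ and $z_1\ge\Delta-\kappa$ there, and $|\phi_0(a_J)\rangle$ is within $O(1/K)$ of $|\lambda_0\rangle$.

Suppose first that $F>\kappa^2A/2$. If $|z_0|$ and $z_1$ were both below $\kappa/2$, Eq. (4) would give $F\le(1+o(1))\kappa^2A/4$, a contradiction. So (a) applies to every step, and (i) holds.

From now on, assume $F\le\kappa^2A/2$.

### 1. Choice of label

Let $I=[\ln G(-2\kappa),\ln G(-\kappa)]$, the range of $\ln a$ on which $z_0\in[-2\kappa,-\kappa]$. It lies inside $[\ln a_0,\ln a_J]$. Put $\bar a=G(-\kappa)$.

On $[-2\kappa,-\kappa]$ we have $\bar a/2\le G\le\bar a$ and $G'\asymp A$. Equation (2) gives $\bar a=O(\sqrt A)$. Integrating $G'/G$, we obtain
$$|I|\asymp\kappa A/\bar a,\qquad\Omega(\sqrt F)\le|I|\le\ln2. \tag{B1}$$
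For $\ln a\in I$, the sum in Eq. (4) is at least $A/(1+2/K)$, so $z_1\le\kappa$. That sum is then $(1+o(1))A$, which gives $z_1\asymp F/(\kappa A)$ and $G'(z_1)\asymp\kappa^2A^2/F$. Consequently,
$$\omega:=z_1-z_0\in[\kappa,3\kappa],\qquad\alpha_0\asymp\frac a{\sqrt A},\qquad\alpha_1\asymp\frac{a\sqrt F}{\kappa A}. \tag{B2}$$

Let $\ell$ be the largest power of two with $\ell h\le|I|$. By Eq. (B1), it exists, and $\ell\le J$. Choose a multiple $j_*$ of $\ell$ with $\ln a_{j_*}\in I$, and choose $r$ so that echoes occur at $j_*$.

Let $\rho$ be a power of two in $[\kappa\sqrt A/K,\,2\kappa\sqrt A/K]$. It lies in $[\gamma/K,1]$, and it is admissible because $W\ge\Delta^2A/4$.

We claim that (b) applies at every other echo position. Its hypothesis fails only for $G(-\Delta/8)<a<G(\Delta/8)$, an interval that contains $a_{j_*}$. Write $G_{\rm ex}(z)=G(z)+F/z$ for the excited-state part of $G$. The interval has length at most
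$$G_{\rm ex}(\Delta/8)-G_{\rm ex}(-\Delta/8)=O(\Delta A).$$
Its left endpoint is at least $\frac89G_{\rm ex}(0)$. Since $G_{\rm ex}(0)\ge\Delta A$, we also have $\bar a\le F/\kappa+G_{\rm ex}(0)\le2G_{\rm ex}(0)$. The logarithmic length of the interval is therefore $O(\Delta A/\bar a)=O(K|I|)$.

Echo positions are separated in $\ln a$ by $K^2\ell h>K^2|I|/2$, which proves the claim. More precisely, earlier echoes have $z_0\le-\Delta/8$ and $z_1\le\kappa$, while later echoes have $z_1\ge\Delta/8$.

### 2. The resonant pulse

Work at $a=a_{j_*}$ and drop the index $j_*$. We show that
$$\xi:=|\langle\phi_1|S|\phi_0\rangle|\asymp\frac{\sqrt F}{K|I|}. \tag{B3}$$
Let $w(t)=\rho\,b(\kappa t)/a$, and let $|\phi(t)\rangle$ evolve from $|\phi_0\rangle$ under $H_a-w(t)\psi$. Define
$$c(t)=\langle\psi|\phi(t)\rangle,\qquad e(t)=\langle\phi(t)|H_a-z_0|\phi(t)\rangle\ge0,\qquad\beta=\langle\psi|(H_a-z_0+\kappa)^{-1}|\psi\rangle .$$
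By Eq. (A1), $\beta=aG(\zeta)/(a-G(\zeta))$ at $\zeta=z_0-\kappa$. Here $G(\zeta)\le a$ and $a-G(\zeta)=\Omega(\kappa A)$, so
$$\beta=O(\alpha_0^2/\kappa),\qquad\frac{\beta\rho}a=O\Big(\frac{a}{K\sqrt A}\Big)=O(1/K).$$

The Cauchy–Schwarz inequality gives $|c|^2\le\beta(e+\kappa)$. The energy balance $\frac d{dt}(e-w|c|^2)=-\dot w|c|^2$ gives $\sup e=O(\rho/a)\sup|c|^2$. Together these yield
$$\sup e=O(\kappa/K),\qquad\sup|c|=O(\alpha_0).$$
Since $z_m-z_0\ge\kappa$ for $m\ge1$, a second application of Cauchy–Schwarz gives
$$|c-\alpha_0\langle\phi_0|\phi\rangle|^2\le e\sum_{m\ge1}\frac{\alpha_m^2}{z_m-z_0}\le2\beta e=O(\alpha_0^2/K).$$

In components, the Schrödinger equation reads
$$\frac d{dt}\big(e^{iz_mt}\langle\phi_m|\phi\rangle\big)=i\,w\,\alpha_me^{iz_mt}c .$$
For $m=0$, the total change is $O(\alpha_0^2\int w)=O(1/K)$. Hence $c=\alpha_0e^{-iz_0t}(1+O(K^{-1/2}))$. For $m=1$, we then obtain
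$$\xi=\alpha_0\alpha_1\Big|\int_0^{1/\kappa}w\,e^{i\omega t}\big(1+O(K^{-1/2})\big)\,dt\Big|.$$
Because $w\ge0$ and $\omega t\in[0,3]$, we have $|\int we^{i\omega t}|\ge\cos(3/2)\int w$. Thus $\xi\asymp\alpha_0\alpha_1\rho/(a\kappa)$, and Eqs. (B1) and (B2) give Eq. (B3). In particular, $\Omega(\gamma/K)\le\xi\le O(1/K)$.

### 3. The repeated echo

By (c), the restriction of $S$ to $\mathcal V$ is within $O(\eta)$ of a $2\times2$ unitary. We replace it by that unitary, at a total error $O(N\eta)$. As $\eta\ll\xi$, Eq. (B3) is unaffected.

On $\mathcal V$, up to a phase, $D=e^{i\varphi Z}$ with $\varphi=\omega/(2\kappa)\in[1/2,3/2]$. Write $S^\dagger ZS=\mathbf u\cdot\boldsymbol\sigma$, where $u_z=1-2\xi^2$. Multiplying Pauli matrices gives
$$C=e^{-i\varphi\,\mathbf u\cdot\boldsymbol\sigma}e^{i\varphi Z}=1-2\xi^2\sin^2\varphi+i\,\mathbf y\cdot\boldsymbol\sigma,$$
$$\mathbf y=\sin^2\varphi\;\mathbf u\times\hat{\mathbf z}+\sin\varphi\cos\varphi\,(\hat{\mathbf z}-\mathbf u).$$
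The transverse part of $\mathbf y$ has length $2\xi\sqrt{1-\xi^2}\sin\varphi$, while $y_z=O(\xi^2)$. Therefore $C=e^{i\theta\,\hat{\mathbf y}\cdot\boldsymbol\sigma}$ with $\theta\asymp\xi$ and $\hat y_z=o(1)$.

Choose a power of two $N$ with $N\theta\in(\pi/6,\pi/3]$. Then all four entries of $C^N$ have modulus at least $1/2-o(1)$. Moreover, by Eq. (B3),
$$N=O(K|I|/\gamma)=O(\ell/K)\le\ell,$$
so $x=(\rho,\ell,N,r)$ is a label.

### 4. The full pass

Split the sweep at $j_*$ as $T=T_>T_<$, and put $|v\rangle=T_>^\dagger|\phi_0(a_J)\rangle$. All statements below hold up to $o(1)$.

Follow $|\phi_0(a_J)\rangle$ backwards through $U_x$. While $z_1\ge\Delta/8$, it remains the instantaneous ground state by (a), and the echoes fix it by (b). The remaining steps down to $j_*$ contain no echo and keep it in $\mathcal V$ by (c). It therefore arrives as $|v\rangle\in\mathcal V$, and is mapped to $C^{-N}|v\rangle$.

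The earlier steps preserve the plane $\mathcal V$, and the earlier echoes are the identity on it. Hence
$$T^\dagger|\lambda_0\rangle=T_<^\dagger|v\rangle,\qquad U_x^\dagger|\lambda_0\rangle=T_<^\dagger C^{-N}|v\rangle .$$
Since $z_0\le-\kappa$ up to $j_*$, (a) also shows that $T_<|\psi\rangle$ equals $|\phi_0\rangle$ up to a phase.

If (i) fails, then $|\langle v|\phi_0\rangle|\le1/20+o(1)$, so $|v\rangle$ is within $0.06$ of $|\phi_1\rangle$ up to a phase. Therefore
$$|\langle\lambda_0|U_x|\psi\rangle|\ge|\langle v|C^N|\phi_0\rangle|-o(1)\ge0.44-o(1),$$
$$|\langle\lambda_0|TU_x^\dagger|\lambda_0\rangle|\ge|\langle v|C^{-N}|v\rangle|-o(1)\ge0.38-o(1).$$
Both exceed $1/3$, which is (ii). ∎

## Appendix C: Proof of Lemma 3

Consider $\tilde H(t)=H-g(t)\chi$ with $g(t)=1/(\mu t)$, on the interval used to define $\mathcal B_f[V]$. The coupling $g$ decreases from $1/\varepsilon$ to $\varepsilon\Delta$, and $\int g\,dt=\mathcal L/\mu$. The initial ground state is within $O(\varepsilon)$ of $|\chi\rangle$, and the final one is within $O(\varepsilon)$ of $|\lambda_0\rangle$.

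Since $H\ge0$, the operator $\tilde H$ has at most one negative eigenvalue. Also $\langle\lambda_0|\tilde H|\lambda_0\rangle\le-fg$. Its gap $\tilde\Delta$ is therefore at least $fg$.

For a simple eigenvalue, Theorem 3 of Ref. [22] bounds the adiabatic error by
$$\sum_{\text{endpoints}}\frac{\|\partial_t\tilde H\|}{\tilde\Delta^2}+\int\Big(\frac{\|\partial_t^2\tilde H\|}{\tilde\Delta^2}+\frac{7\|\partial_t\tilde H\|^2}{\tilde\Delta^3}\Big)dt .$$
Here $|\dot g|=\mu g^2$ and $\ddot g=2\mu^2g^3$, so the error is at most $2\mu/f^2+9\mu\mathcal L/f^3=O(\varepsilon)$.

The random rotations reproduce this evolution on average, as in Ref. [21]. Each of the $R$ parts of the interval has $\int g\,dt=\vartheta$, and its time is drawn with density $g/\vartheta$. In the interaction picture, with $\chi(t)=e^{itH}\chi e^{-itH}$, the exact propagator over a part is
$$I+i\int g(t)\chi(t)\,dt+O(\vartheta^2).$$
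The sampled rotation is $I+i\vartheta\chi(t)+O(\vartheta^2)$, whose first-order term has the same mean. The exact and averaged channels thus differ by $O(\vartheta^2)$ in trace norm on each part. The total difference is $O(R\vartheta^2)=O(\varepsilon)$.

The circuit contains $R=O(\mathcal L^4f^{-6}\varepsilon^{-3})$ rotations, each of cost $2Q+1$, and evolves under $H$ for time at most $\mathcal L/(\varepsilon^2f^3\Delta)$. This gives the stated cost. ∎

## Appendix D: Primitive-Query Complexity

A pass consists of $O(J)$ evolutions or their inverses, each of duration at most $K/\kappa$. Its total duration is $O(K^4n\log n)$. Each evolution is generated by $H-g(t)\psi$, where $g$ and any fixed number of its derivatives are $O(K)$.

We use the time-ordered Suzuki formulas of Ref. [23]. Suppose that the $l$th derivatives of the two terms have norm at most $\Upsilon^{l+1}$ for $0\le l\le2k$. On a slice of length $u\ll1/\Upsilon$, the formula of order $2k$ uses $O_k(1)$ exponentials of the individual terms, each of duration at most $u$, and has error $O_k((\Upsilon u)^{2k+1})$. Its angles depend only on $g$ and the slice.

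Take $\Upsilon=O(K)$ and $u\asymp K^{-2}$. The sweep and each pass then have cost
$$Q_0=O(K^6n\log n)$$
and error $O(Q_0K^{-2k-1})$. The error is $o(1)$ for a sufficiently large $k=k(\nu)$.

By Lemma 3, each $B_x$ has cost $O(\mathcal L^4\varepsilon^{-3}Q_0)$. Since $e^{i\theta_x\chi_x}=U_x^\dagger B_xe^{i\theta_x\psi}B_x^\dagger U_x$, the circuit $V$ has cost $O(M\mathcal L^4\varepsilon^{-3}Q_0)$. The final boost multiplies this by $O(\mathcal L^4M^{12}\varepsilon^{-15})$. The total is
$$O\big(M^{13}\mathcal L^8\varepsilon^{-18}Q_0\big)=O\big(K^{32}\,n\,\varepsilon^{-18}\mathcal L^8\log^{40}n\big)=O\big(n^{1+\nu}\varepsilon^{-19}\big),$$
as stated in Theorem 1.
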